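\documentclass[aps,pre,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\def\Tr{\mathrm{Tr}}
\def\dd{\mathrm{d}}
\def\Pf{\mathrm{Pf}}
\def\sgn{\mathrm{sgn}}

\begin{document}

\title{Scaling limit and multi-time correlations of the real Ginibre evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the microscopic limit of the real Ginibre evolution near the origin of the spectrum. It is a random determinant built from the hard edge of the Wishart ensemble. We compute all multi-time correlation functions of the spins which encode the real eigenvalues, a problem left open by Tribe and Zaboronski. For $K$ points, the answer is the average of an explicit Pfaffian over two $K\times K$ matrices. We also prove that the limiting process of real eigenvalues is not Markovian, because it retains a memory of the eigenvector overlaps.
\end{abstract}

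\maketitle

\section{Introduction}

A real matrix without symmetry has eigenvalues of two kinds: real ones and complex conjugate pairs. When the $N\times N$ entries are independent and Gaussian, about $\sqrt{2N/\pi}$ eigenvalues are real \cite{EKS}. They form a Pfaffian point process \cite{FN,BS}, whose large $N$ limit coincides with a snapshot of annihilating Brownian motions \cite{TZ11}.

Much less is known once the matrix is set in motion. Let the entries of $M_t$ be independent standard real Brownian motions started at zero. Two real eigenvalues of $M_t$ can collide and leave the axis, and a conjugate pair can land on it. Tribe and Zaboronski \cite{TZ14} called this process the Ginibre evolution. They studied it through the spins $\sgn\det(M_t-x)$, which flip at the real eigenvalues. They found that the relevant time scale is $1/N$ and proved that, in our normalization,
\begin{align}
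\label{TZ}
\lim_{N\to\infty}\left\langle \sgn\det(M_{1+T/N}-x)\,\sgn\det(M_1-x')\right\rangle=\mathrm{erfc}\sqrt{\frac{(x-x')^2+T}{2}} .
\end{align}
For any even number of points at a single time, they obtained an integral over antisymmetric unitary matrices (see also \cite{TZ23}).

Their paper leaves two problems. The first is to extend the integral representation to many times, which they expected to be possible. The second is to decide whether the real eigenvalues converge to a Markovian particle system with annihilation and creation of pairs. Eq.~\eqref{TZ} rules out annihilating Brownian motions, but not other such systems. To our knowledge, it has remained the only multi-time statistic computed for the limit, and the limiting process has not been constructed.

The complex case is better understood. The quadratic variation of an eigenvalue is given by the overlap of its left and right eigenvectors \cite{BD,GW}, and \cite{BD} also treats real matrices up to the first collision. Linear statistics of the complex evolution have a non-Markovian Gaussian limit \cite{BCH}, and microscopic two-time correlations were recently studied in \cite{FL,F26}. None of these works describes the limiting dynamics on the real axis.

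Here we solve both problems in the setting of \cite{TZ14}, that is, for Gaussian entries and positions at a bounded distance from the origin. In section \ref{s:limit} we find the limit of the characteristic polynomial as a function of space and time. Section \ref{s:spin} contains the formula for all multi-time spin correlations, Eq.~\eqref{main}. In section \ref{s:markov} we show that the Markov property fails. Four technical steps are proved in the appendices.

\section{Scaling limit of the characteristic polynomial}
\label{s:limit}

By Brownian scaling it is enough to work near $t=1$. For $T\geq0$ and $z\in\mathbb C$ we set
\begin{align*}
\Phi_N(T,z)=\frac{\det(M_{1+T/N}-z)}{\det M_1}.
\end{align*}
We may take $M_1=U\Sigma V^{\mathsf T}$, where the three factors are independent, $U$ and $V$ are Haar orthogonal, and $\Sigma$ contains the singular values $\sigma_1\leq\dots\leq\sigma_N$. Let
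\begin{align*}
\ell_j=\frac{1}{\sqrt N\sigma_j},\qquad B_T=\sqrt N\,U^{\mathsf T}(M_{1+T/N}-M_1)V,\qquad G=\sqrt N\,U^{\mathsf T}V .
\end{align*}
These three objects are independent. Moreover, $B$ is a standard matrix Brownian motion and $G/\sqrt N$ is Haar orthogonal. We have $\Phi_N=\det[1+\mathrm{diag}(\ell)(B_T-zG)]$, and the expansion in principal minors reads
\begin{align}
\label{series}
\sum_{I}\ell_I\,\det(B_T-zG)_{I,I},\qquad \ell_I=\prod_{j\in I}\ell_j .
\end{align}

We need one result on singular values. For every fixed $m$, the vector $(N\sigma_1^2,\dots,N\sigma_m^2)$ converges in law to the lowest eigenvalues $0<\Lambda_1<\dots<\Lambda_m$ of the stochastic Bessel operator. This is Theorem 1 of \cite{RR} with $\beta=1$ and $a=0$.

We define $\Phi(T,z)$ by the series \eqref{series}, summed over all finite sets $I\subset\mathbb N$, with the following independent ingredients: $\ell_j=\Lambda_j^{-1/2}$, an infinite array $B$ of independent Brownian motions, and an infinite array $G$ of independent standard Gaussians. We write $\nabla\Phi$ for the array of derivatives $\partial_{ab}\Phi=\partial\Phi/\partial (B_T)_{ab}$, regarded as a square-summable sequence. In appendix \ref{a:series} we prove the following statement.

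\emph{The series for $\Phi$ and $\nabla\Phi$ converge in probability, uniformly on compact subsets of $[0,\infty)\times\mathbb C$. In the same topology,}
\begin{align}
\label{conv}
(\sgn\det M_1,\ \Phi_N,\ \nabla\Phi_N)\ \longrightarrow\ (\varepsilon,\ \Phi,\ \nabla\Phi)\qquad\text{in law},
\end{align}
\emph{where $\varepsilon$ is an independent fair sign. The limit of $\Phi_N$ is unchanged if $G$ is taken to be Gaussian already at finite $N$.}

A static hard-edge determinant limit for pencils of complex matrices was obtained in \cite{V}. The use of orthogonality of principal minors to control a characteristic polynomial is familiar from \cite{BCG}.

\subsection{Real eigenvalues}

The function $\Phi(T,\cdot)$ is entire and takes real values on the real axis. In appendix \ref{a:zeros} we show that, for fixed $T\geq0$ and $x\in\mathbb R$, almost surely
\begin{align}
\label{simple}
\Phi(T,x)\neq0,\qquad\text{and}\qquad \partial_z\Phi\neq0,\ \ \nabla\Phi\neq0\ \text{ at every real zero of }\Phi(T,\cdot).
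\end{align}
Let $Z_T$ be the counting measure of these real zeros. By Hurwitz's theorem, a simple real zero of $\Phi$ is approached by exactly one zero of $\Phi_N$. That zero is real, since non-real zeros come in conjugate pairs.

Eqs.~\eqref{conv} and \eqref{simple} thus show that \emph{the real eigenvalues of $M_{1+T/N}$ converge in law to $Z_T$, in the vague topology and jointly for any finite set of times}. Likewise, the finite-dimensional distributions of the spins converge to those of
\begin{align*}
s(T,x)=\varepsilon\,\sgn\,\Phi(T,x).
\end{align*}

Because the zeros are simple, the number of zeros in an interval is the increasing limit of the number of spin flips along its dyadic partitions,
\begin{align}
\label{count}
Z_T(J)=\lim\sum_n\frac{1-s(T,x_n)s(T,x_{n+1})}{2}.
\end{align}
Hence the spin correlations determine all finite-dimensional distributions of $Z$. By monotone convergence they also give all its multi-time moments.

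\section{Multi-time correlation functions}
\label{s:spin}

We fix $K$ distinct points $(T_i,x_i)\in[0,\infty)\times\mathbb R$, some of which may have equal times. By the previous section, the limit
\begin{align*}
S=\lim_{N\to\infty}\left\langle\prod_{i=1}^K\sgn\det(M_{1+T_i/N}-x_i)\right\rangle=\left\langle\prod_{i=1}^Ks(T_i,x_i)\right\rangle
\end{align*}
exists, and it vanishes for odd $K$. From now on $K$ is even.

To state the result, we introduce the squared parabolic distances
\begin{align*}
D_{ij}=|T_i-T_j|+(x_i-x_j)^2
\end{align*}
and two independent random $K\times K$ matrices. The first is the Wishart matrix $P=g^{\mathsf T}g$, where $g$ is $K\times K$ with independent standard real Gaussian entries. We write $Q=P^{-1}$. The second is an antisymmetric unitary matrix $W$. Its law $\dd W$ is the unique probability measure invariant under $W\to uWu^{\mathsf T}$ for all $u\in U(K)$.

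For a symmetric matrix $\mathcal C$ indexed by pairs $(a,i)$ in lexicographic order, we define the antisymmetric matrix $(\mathcal C\star W)_{ai,bj}=\mathcal C_{ai,bj}W_{ij}$. \emph{Then}
\begin{align}
\label{main}
S=\left\langle\exp\left[-\frac14\sum_{i,j=1}^KD_{ij}\left(|W_{ij}|^2-P_{ij}Q_{ij}\right)\right]\frac{\Pf(\mathcal A\star W)}{\Pf(W)^K}\right\rangle_{P,W},
\end{align}
\emph{where the average converges absolutely and $\mathcal A$ is the $K^2\times K^2$ matrix}
\begin{align}
\label{A}
\mathcal A_{ai,bj}=\delta_{ab}+\tfrac12\,Q_{ab}\left(D_{ib}+D_{aj}-D_{ij}-D_{ab}\right).
\end{align}
In particular, the limit is stationary and invariant under reflections, both in space and in time.

The first step of the proof removes the spectral parameters. The arrays $B_{T_i}-x_iG$ which enter $\Phi$ have independent Gaussian entries, with covariance
\begin{align*}
\Theta_{ij}=\min(T_i,T_j)+x_ix_j
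\end{align*}
between the $i$-th and $j$-th array. Note that $D_{ij}=\Theta_{ii}+\Theta_{jj}-2\Theta_{ij}$. By the last assertion after Eq.~\eqref{conv}, $S$ is also the limit of $\langle\prod_i\sgn\det Y_i\rangle$ for the $N\times N$ matrices $Y_i=M_1+(B_{T_i}-x_iG)/\sqrt N$ with Gaussian $G$. These matrices are centered and satisfy
\begin{align}
\label{cov}
\left\langle (Y_i)_{rc}(Y_j)_{r'c'}\right\rangle=C_{ij}\,\delta_{rr'}\delta_{cc'},
\end{align}
with $C_{ij}=1+\Theta_{ij}/N$. This model can be solved exactly.

\subsection{Signs of correlated determinants at finite $N$}

In this subsection $N\geq K$, and $C$ in Eq.~\eqref{cov} is any covariance matrix with positive diagonal. We remove the absolute value from the sign with the degree formula, as in \cite{PS}:
\begin{align}
\label{degree}
\sgn\det Y=(2\pi)^{-N/2}\int_{\mathbb R^N}\dd v\;e^{-|Yv|^2/2}\,\det Y .
\end{align}
We apply it to each $Y_i$ with its own vector $v_i$. The modulus of the integrand has total mass one, so the average can be taken under the integral.

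Since $K$ is even, $\prod_i\det Y_i$ is invariant under a common orthogonal change of the columns. The averaged integrand therefore depends only on the Gram matrix, which we write as $v_i\cdot v_j=NQ_{ij}$. We may take $v_i=\sqrt N\,Q^{1/2}e_i$, supported on the first $K$ coordinates.

The Gaussian factors in Eq.~\eqref{degree} change the law of each row separately. Their average is
\begin{align*}
\left\langle e^{-\sum_i|Y_iv_i|^2/2}\right\rangle=\det(1+N\,C\circ Q)^{-N/2},
\end{align*}
where $\circ$ is the entrywise product. Under the tilted law the rows are still independent, identically distributed centered Gaussian vectors. The last $N-K$ columns are unaffected. Within one row, the first $K$ columns of $Y_i$ and $Y_j$ have the $K\times K$ cross-covariance
\begin{align}
\label{tilt}
\mathcal T^{ij}=C_{ij}\,1-Q^{1/2}\,C_i\left(C\circ Q+\tfrac1N\right)^{-1}C_j\,Q^{1/2},\qquad C_i=\mathrm{diag}(C_{i1},\dots,C_{iK}).
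\end{align}
We collect these blocks in the matrix $\mathcal T_{ai,bj}=(\mathcal T^{ij})_{ab}$.

It remains to average a product of determinants. Suppose that the rows are independent and centered Gaussian, with $\langle(Y_i)_{ra}(Y_j)_{rb}\rangle=\mathcal C_{ai,bj}$ for $a,b\leq N$. In appendix \ref{a:pf} we show that
\begin{align}
\label{duality}
\left\langle\prod_{i=1}^K\det Y_i\right\rangle=\left\langle(\det M_1)^K\right\rangle\int\dd W\,\frac{\Pf(\mathcal C\star W)}{\Pf(W)^N}.
\end{align}
In our case $\mathcal C$ is block diagonal, and the numerator equals $\Pf(\mathcal T\star W)\,\Pf(C\circ W)^{N-K}$.

The constants follow from two standard Wishart formulas \cite{M}. With $\Gamma_K$ the multivariate Gamma function, they read
\begin{align*}
\left\langle(\det M_1)^K\right\rangle=2^{NK/2}\,\frac{\Gamma_K\left(\frac{N+K}{2}\right)}{\Gamma_K\left(\frac K2\right)},\qquad
\prod_i\dd v_i\ \to\ \frac{(\pi N)^{NK/2}}{\Gamma_K\left(\frac N2\right)}(\det Q)^{\frac{N-K-1}{2}}\dd Q .
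\end{align*}
Collecting all factors, we obtain the exact formula
\begin{align}
\label{finite}
\left\langle\prod_{i=1}^K\sgn\det Y_i\right\rangle=\kappa_N\int_{Q>0}\frac{\dd Q}{(\det Q)^{\frac{K+1}{2}}}\int\dd W\left[\frac{\det Q}{\det\left(C\circ Q+\frac1N\right)}\right]^{\frac N2}\left[\frac{\Pf(C\circ W)}{\Pf(W)}\right]^{N-K}\frac{\Pf(N\mathcal T\star W)}{\Pf(W)^K},
\end{align}
where
\begin{align*}
\kappa_N=N^{-K^2/2}\frac{\Gamma_K\left(\frac{N+K}{2}\right)}{\Gamma_K\left(\frac N2\right)\Gamma_K\left(\frac K2\right)}\ \longrightarrow\ \kappa=\frac{2^{-K^2/2}}{\Gamma_K\left(\frac K2\right)} .
\end{align*}
For $C_{ij}=\min(t_i,t_j)$, it gives the spin correlations of the Ginibre evolution at $x=0$ for arbitrary positive times and finite $N$.

\subsection{The large $N$ limit}

We now set $C_{ij}=1+\Theta_{ij}/N$ and keep $Q=P^{-1}$ and $W$ fixed. With $H=1+\Theta\circ Q$ we have $C\circ Q+1/N=Q+H/N$. The two large powers in Eq.~\eqref{finite} converge to
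\begin{align}
\label{weights}
e^{-\frac12\Tr PH}\;e^{\frac12\Tr W^\dagger(\Theta\circ W)}=e^{-\frac12\Tr P}\exp\left[\frac12\sum_{i,j}\Theta_{ij}\left(|W_{ij}|^2-P_{ij}Q_{ij}\right)\right].
\end{align}
The symmetric matrices $(|W_{ij}|^2)$ and $(P_{ij}Q_{ij})$ both have row sums equal to one. We may therefore replace $\Theta_{ij}$ by $-D_{ij}/2$ in the exponent.

Next, let $\Theta_i=\mathrm{diag}(\Theta_{i1},\dots,\Theta_{iK})$ and expand Eq.~\eqref{tilt}. The terms of order one cancel, which leaves
\begin{align*}
N\,Q^{1/2}\mathcal T^{ij}Q^{1/2}\ \longrightarrow\ H+\Theta_{ij}Q-Q\Theta_i-\Theta_jQ .
\end{align*}
The $(a,b)$ entry of the right-hand side is $\delta_{ab}+Q_{ab}(\Theta_{ab}+\Theta_{ij}-\Theta_{ib}-\Theta_{aj})$, which equals $\mathcal A_{ai,bj}$. Consequently,
\begin{align}
\label{pflimit}
\Pf(N\mathcal T\star W)\ \longrightarrow\ (\det Q)^{-K/2}\,\Pf(\mathcal A\star W).
\end{align}

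In appendix \ref{a:dom} we bound the integrand of Eq.~\eqref{finite} by an integrable function independent of $N$, so the limits \eqref{weights} and \eqref{pflimit} can be taken under the integral. The resulting measure
\begin{align*}
\kappa\,(\det Q)^{-K-\frac12}\,e^{-\frac12\Tr Q^{-1}}\dd Q
\end{align*}
is the law of the inverse of $g^{\mathsf T}g$. This proves Eq.~\eqref{main}.

\subsection{The case of $K=2$}

As a check, we recover the known result. For $K=2$ we have $|W_{12}|=1$, and the ratio of Pfaffians is the determinant of the $2\times2$ matrix $(\mathcal A_{a1,b2})$. By Eq.~\eqref{A} this matrix is triangular with unit diagonal. Moreover, $P_{12}Q_{12}=-\cot^2\phi$, where $\phi$ is the uniformly distributed angle between the two columns of $g$. Thus
\begin{align}
\label{two}
S=\frac1\pi\int_0^\pi\dd\phi\;\exp\left(-\frac{D_{12}}{2\sin^2\phi}\right)=\mathrm{erfc}\sqrt{D_{12}/2},
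\end{align}
in agreement with Eq.~\eqref{TZ}.

\section{Eigenvector overlaps and the Markov property}
\label{s:markov}

We now prove that \emph{the process $(Z_T)_{T\geq0}$ is not Markovian, and neither is the process of all zeros of $\Phi$, real and complex}. The proof has two parts. The diffusion rate of a zero can be read off both from its past and from its future. However, it is not determined by the present spectrum.

By Eq.~\eqref{two}, the spins at $(1,0)$, $(1,L)$ and $(1,2L)$ alternate with probability tending to $1/4$ as $L\to\infty$. Real zeros are simple and isolated. Hence there are disjoint bounded open intervals $J$ and $J'$, with rational endpoints, for which the following event $E$ has positive probability: $\Phi(1,\cdot)$ has exactly one zero in each interval, counted with multiplicity, and none at the endpoints.

The event $E$ is determined by $Z_1$, and it is an open condition on $\Phi(1,\cdot)$. On $E$ there is a unique zero $\lambda_T\in J$ for $T$ close to $1$, and
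\begin{align}
\label{rate}
\nu_T=\frac{\|\nabla\Phi(T,\lambda_T)\|^2}{\partial_z\Phi(T,\lambda_T)^2}
\end{align}
is positive and continuous near $T=1$.

\paragraph{The rate is visible from both sides.}
Given $\ell$, the estimates of appendix \ref{a:series} make $\Phi(T,\cdot)$ a continuous square-integrable martingale in the Hardy space of any disc, with $\dd\Phi=\sum_{a,b}\partial_{ab}\Phi\,\dd B_{ab}$. Consider the real functions $f$ in this space which have exactly one zero in $J$, a simple one, and none at its endpoints. They form an open set. On this set the zero is a smooth function of $f$, with differential $-\delta f(\lambda)/f'(\lambda)$.

We apply It\^o's formula from any rational time at which $\Phi$ lies in this set, up to its exit. It shows that $\lambda_T$ has quadratic variation $\nu_T\,\dd T$. Along a single subsequence of dyadic partitions, the sums of squared increments converge almost surely for all these starting times. Hence, on $E$,
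\begin{align*}
\nu_1=\lim_{h\downarrow0}\frac{[\lambda]_1-[\lambda]_{1-h}}{h}=\lim_{h\downarrow0}\frac{[\lambda]_{1+h}-[\lambda]_{1}}{h}.
\end{align*}

The variable $1_E\log\nu_1$ is therefore measurable with respect to both $(Z_T)_{T\leq1}$ and $(Z_T)_{T\geq1}$. If either of our two processes were Markovian, this variable would be conditionally independent of itself given the present state. It would then be a function of the counting measure $\mathcal Z$ of all zeros of $\Phi(1,\cdot)$.

\paragraph{The rate is not a function of the spectrum.}
Suppose that it is such a function. Measurable functions can be approximated in probability by continuous ones. So for every $\delta>0$ there is a vaguely continuous $f$ with
\begin{align}
\label{contra}
\Pr\left(E,\ |\log\nu_1-f(\mathcal Z)|<\delta\right)>\tfrac12\Pr(E).
\end{align}
The event on the left is an open condition on $(\Phi,\nabla\Phi)$. By Eq.~\eqref{conv}, its probability exceeds the same constant for all large finite $N$.

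At finite $N$ we have $\nu_1=O/N$. Here $O$ is the squared norm of the left eigenvector, normalized against a unit right eigenvector. This is the relation between diffusion and overlaps found in \cite{BD,GW}. We use the Schur form to factorize $O$, as was done for complex matrices in \cite{CM,BD}.

Let $\lambda\in J$ and $\mu\in J'$ be the two eigenvalues. An orthogonal similarity brings $M_{1+1/N}$ to the form
\begin{align*}
\begin{pmatrix}\lambda&\xi&w_1^{\mathsf T}\\0&\mu&w_2^{\mathsf T}\\0&0&M'\end{pmatrix}.
\end{align*}
Splitting off one real eigenvalue $\lambda$, with remaining block $M''$, has Jacobian $|\det(M''-\lambda)|$ \cite{EKS}. After two such steps the Jacobian depends only on $(\lambda,\mu,M')$, and so does the event $E$. On $E$ the pair $(\lambda,\mu)$ is unique. It follows that, conditionally on $E$ and $(\lambda,\mu,M')$, the variable $\xi$ and the entries of $w_1,w_2$ are independent centered Gaussians of variance $1+1/N$.

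The left eigenvector is $(1,\ \alpha,\ (w_1+\alpha w_2)^{\mathsf T}(\lambda-M')^{-1})$ with $\alpha=\xi/(\lambda-\mu)$. Thus
\begin{align*}
O=\frac{(\lambda-\mu)^2+\xi^2}{(\lambda-\mu)^2}\left(1+\left|w^{\mathsf T}(\lambda-M')^{-1}\right|^2\right),\qquad w=\frac{w_1+\alpha w_2}{\sqrt{1+\alpha^2}} .
\end{align*}
The vector $w$ is independent of $\xi$, since its conditional law does not depend on $\alpha$.

We condition on $w$ as well. The event in Eq.~\eqref{contra} then confines $\log[(\lambda-\mu)^2+\xi^2]$ to a fixed interval of length $2\delta$. Let $d$ be the diameter of $J\cup J'$. If $|\xi|\leq A$, this confines $\xi^2$ to an interval of length at most $(e^{2\delta}-1)(d^2+A^2)$. The probability of the event is therefore at most
\begin{align*}
\sqrt{(e^{2\delta}-1)(d^2+A^2)}+\frac{2}{A^2},
\end{align*}
uniformly in $N$ and $f$. Taking $A$ large and then $\delta$ small contradicts Eq.~\eqref{contra}, which completes the proof.

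\section{Conclusions}

We have identified the microscopic limit of the real Ginibre evolution with the zeros of the random determinant \eqref{series}. Eqs.~\eqref{count} and \eqref{main} determine the joint law of its real eigenvalues at any finite number of times. Space and time enter only through the distances $D_{ij}$. The reason is that, on the smallest singular vectors, a shift by the identity acts as one more independent Gaussian perturbation. The limit cannot be a Markovian particle system in the positions alone, because each real eigenvalue carries a diffusion rate which the spectrum does not determine.

Our argument uses the invariance of $M_1$ under independent left and right rotations. It does not cover windows at distance of order $\sqrt N$ from the origin, or non-Gaussian entries. We expect the same limit throughout the bulk of the real axis, after a change of the unit of time.

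\appendix

\section{Convergence of the series}
\label{a:series}

We treat finite $N$, with either choice of $G$, together with the limiting series. We set $\ell_j=0$ for $j>N$.

\paragraph{Tail of the weights.}
Let $\epsilon_m=\sum_{j>m}\ell_j^2$ with $2\leq m<N$, and let $Y$ consist of $N-m$ columns of $M_1$. Interlacing gives $N\epsilon_m\leq\Tr(Y^{\mathsf T}Y)^{-1}$. The mean of this inverse Wishart trace is $(N-m)/(m-1)$. Hence
\begin{align}
\label{tail}
\langle\epsilon_m\rangle\leq\frac1{m-1}
\end{align}
for all $N$. By Fatou's lemma the same bound holds in the limit.

\paragraph{Second moments.}
Put $X=B_T-zG$. A $p\times p$ minor of $G$ has mean square $p!$ in the Gaussian case and $N^p/\binom Np\leq p^p\leq e^pp!$ in the orthogonal case. Distinct minors of $B_T$ are orthogonal. Expanding a $k\times k$ minor of $X$ in minors of $B_T$ and $G$, we obtain
\begin{align*}
\left\langle|\det X_{I,I'}|^2\right\rangle\leq\sum_{p=0}^k\binom kp^2(k-p)!\,T^{k-p}\,p!\,(e|z|^2)^p=k!\,(T+e|z|^2)^k .
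\end{align*}
The gradient of $\det X_{I,I}$ consists of $k^2$ minors of size $k-1$. So the pair formed by $\det X_{I,I}$ and its gradient has mean square norm at most $k!\,[2(1+T+e|z|^2)]^k$.

Changing the sign of one row of both $B$ and $G$ preserves their law. Hence minors with different row sets are orthogonal, and so are the pairs belonging to different sets $I$. Each minor is a martingale in $T$, since it is affine in each of the independent Brownian motions.

Let $F_{\mathcal I}$ be the part of $(\Phi,\nabla\Phi)$ coming from a finite family $\mathcal I$ of sets. Cauchy's formula on the circle $|z|=2R$ and Doob's inequality give
\begin{align}
\label{doob}
\left\langle\sup_{T\leq T_0,\,|z|\leq R}\|F_{\mathcal I}\|^2\ \Big|\ \ell\right\rangle\leq16\sum_{I\in\mathcal I}\ell_I^2\,|I|!\,\rho^{|I|},\qquad\rho=2(1+T_0+4eR^2).
\end{align}

\paragraph{Truncation.}
Suppose that $\rho\,\epsilon_{m_0}\leq1/2$. Writing $|I|!$ as an Euler integral, we find
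\begin{align}
\label{remainder}
\sum_{I\not\subset\{1,\dots,m\}}\ell_I^2\,|I|!\,\rho^{|I|}\leq\rho\,\epsilon_m\int_0^\infty\dd u\;u\,e^{-u}\prod_j(1+\rho u\ell_j^2)\leq\rho\,\epsilon_m\int_0^\infty\dd u\;u\,e^{-u/2}(1+\rho u\ell_1^2)^{m_0}.
\end{align}
By Eq.~\eqref{tail}, the assumption holds with probability as close to one as we wish once $m_0$ is large. The laws of $\ell_1$ are tight. Thus the right-hand side tends to zero in probability as $m\to\infty$, uniformly in $N$.

By Eq.~\eqref{doob}, the sums restricted to $I\subset\{1,\dots,m\}$ approximate the full sums locally uniformly in probability, uniformly in $N$. In particular, the limiting series converges. Given $\ell$, it converges in mean square.

For fixed $m$, the restricted sum is a polynomial in $z$, in $\ell_1,\dots,\ell_m$, and in the $m\times m$ corners of $B_T$ and $G$. The weights converge by \cite{RR}. The corner of $G$ converges to a standard Gaussian matrix by the classical limit theorem for Haar matrices. Finally, $\sgn\det M_1=\sgn\det G$ in the orthogonal case. For $m<N$ this is a fair sign independent of the corner, as one sees by negating the last row. This proves Eq.~\eqref{conv}.

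\section{Simplicity of the real zeros}
\label{a:zeros}

We fix $T$ and put $X=B_T-xG$ for real $x$. Let $\Phi^{>m}$ be the part of the series \eqref{series} in which all elements of $I$ exceed $m$, so that $\Phi^{>0}=\Phi$. By Eqs.~\eqref{doob} and \eqref{remainder}, $\Phi^{>m}\to1$ locally uniformly in probability.

Expansion along the $m$-th row and column gives
\begin{align}
\label{rec}
\Phi^{>m-1}=(1+\ell_mX_{mm})\,\Phi^{>m}-\ell_m\sum_{a,b>m}X_{am}X_{mb}\,\partial_{ab}\Phi^{>m}.
\end{align}
Let $\mathcal F_m$ be generated by $\ell$ and by the entries of $B$ and $G$ with both indices larger than $m$. Given $\mathcal F_m$, the variables $X_{mm}$, $X_{am}$ and $X_{mb}$ are independent Gaussians of variance $T+x^2$. Eq.~\eqref{rec} holds for the truncated series. It passes to the limit at every $\mathcal F_m$-measurable point $x$, because the bilinear form has conditional variance $(T+x^2)^2\|\nabla\Phi^{>m}\|^2$.

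At a fixed point $(T,x)\neq(0,0)$, the dependence on $X_{mm}$ gives $\Pr(\Phi^{>m-1}=0)\leq\Pr(\Phi^{>m}=0)$. These probabilities tend to zero, so they all vanish. At $(0,0)$ all the functions equal one. This proves the first part of Eq.~\eqref{simple}. It also shows that each $\Phi^{>m}(T,\cdot)$ has finitely many zeros in $[-R,R]$, none of them at the origin.

Call $m$ regular if $\Phi^{>m}$ and $\nabla\Phi^{>m}$ have no common zero in $[-R,R]$. This happens with probability tending to one as $m\to\infty$. Suppose that $m$ is regular. The zeros of $\Phi^{>m}$ are $\mathcal F_m$-measurable. At each of them, Eq.~\eqref{rec} expresses $\Phi^{>m-1}$ as a non-zero bilinear form in independent Gaussians, which almost surely does not vanish. So $\Phi^{>m-1}$ has no common zero with $\partial_{mm}\Phi^{>m-1}=\ell_m\Phi^{>m}$, and $m-1$ is regular.

By downward induction, $\Phi$ and $\partial_{11}\Phi=\ell_1\Phi^{>1}$ almost surely have no common real zero. Now write $\Phi=G_{11}f+h$, where $f=-x\ell_1\Phi^{>1}$ and $h$ do not depend on $G_{11}$. We have just seen that $f\neq0$ at the real zeros of $\Phi$. A multiple real zero would therefore make $-G_{11}$ a critical value of the meromorphic function $h/f$. These values form a countable set independent of $G_{11}$, so this has probability zero. This completes the proof of Eq.~\eqref{simple}.

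\section{Proof of Eq.~\eqref{duality}}
\label{a:pf}

The identity follows from the purely fermionic case of superbosonization \cite{LSZ}. We include the short argument.

Take anticommuting generators $\psi_{ir}$ with $i\leq K$ and $r\leq N$, and set
\begin{align*}
\chi_{ai}=\sum_r\psi_{ir}(Y_i)_{ra},\qquad\omega_{ij}=\sum_r\psi_{ir}\psi_{jr}.
\end{align*}
Up to a fixed sign, the ordered product of all $\chi_{ai}$ equals $\prod_i\det Y_i$ times the product of all generators. We have $\langle\chi_{ai}\chi_{bj}\rangle=\mathcal C_{ai,bj}\,\omega_{ij}$, so by Wick's theorem the average of this product is $\Pf(\mathcal C\star\omega)$.

Let $F$ be a homogeneous polynomial of degree $NK/2$ on antisymmetric $K\times K$ matrices. Define $\mathcal L(F)$ as the coefficient of the product of all generators in $F(\omega)$, and put
\begin{align*}
\mathcal L'(F)=\int\dd W\,F(W)\,\Pf(W)^{-N}.
\end{align*}
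Both functionals are multiplied by $(\det u)^N$ when $F(W)$ is replaced by $F(uWu^{\mathsf T})$ with $u\in U(K)$.

Represent a functional with this property by a polynomial $F_0$, using a $U(K)$-invariant inner product. Then $F_0(uWu^{\mathsf T})=(\det u)^NF_0(W)$ for unitary $u$, and by analyticity for all invertible $u$. Invertible antisymmetric matrices form a single orbit, so $F_0$ is a multiple of $\Pf^N$. Since $\mathcal L'(\Pf^N)=1$, it follows that $\mathcal L$ is a multiple of $\mathcal L'$.

This gives Eq.~\eqref{duality} with a constant independent of $\mathcal C$. The constant is fixed by the choice $Y_1=\dots=Y_K=M_1$, for which $\Pf(\mathcal C\star W)=\Pf(W)^N$.

\section{An integrable bound for Eq.~\eqref{finite}}
\label{a:dom}

Below, $c$ and $p$ denote constants which depend only on $K$ and $\Theta$. We write $Q_{ab}=\Omega_{ab}/\sqrt{u_au_b}$, where $\Omega$ has unit diagonal and thus ranges over a bounded set. Then
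\begin{align*}
\frac{\dd Q}{(\det Q)^{\frac{K+1}2}}=\frac{\dd\Omega}{(\det\Omega)^{\frac{K+1}2}}\prod_a\frac{\dd u_a}{u_a}.
\end{align*}
We control every factor by $y=\Tr PH=\Tr P+\Tr P(\Theta\circ Q)$.

\paragraph{The large powers.}
The matrices $P$ and $H$ are positive definite, so $\det(1+PH/N)\geq1+y/N$. The first large power in Eq.~\eqref{finite} is thus at most $(1+y/N)^{-N/2}$. The second is bounded by $c$, since $|\Pf(W)|=1$ and $C\circ W=W+O(1/N)$.

\paragraph{Control of $u$ and $\Omega$.}
We have $u_a=1/Q_{aa}\leq P_{aa}$, and so $\sum_au_a\leq y$.

Write $\Theta_{ij}=\theta_i\cdot\theta_j$. The vectors $\theta_i$ are distinct, because $|\theta_i-\theta_j|^2=D_{ij}>0$ for $i\neq j$. Choose a unit vector $n$ for which $\Xi=\mathrm{diag}(\theta_a\cdot n)$ has distinct entries. By the Schur product theorem $\Theta\circ Q\geq\Xi Q\Xi$, and hence
\begin{align*}
\|Q^{-1/2}\,\Xi\,Q^{1/2}\|_{\mathrm{HS}}^2\leq y .
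\end{align*}
The projection $e_ae_a^{\mathsf T}$ is a fixed polynomial in $\Xi$ of degree $K-1$. Therefore
\begin{align}
\label{omega}
(\Omega^{-1})_{aa}=P_{aa}Q_{aa}=\|Q^{-1/2}e_ae_a^{\mathsf T}Q^{1/2}\|^2_{\mathrm{HS}}\leq c\,(1+y)^{K-1}.
\end{align}
It follows that $\Tr\,\Omega^{-1}$ and $1/\det\Omega$ are both at most $c(1+y)^p$.

\paragraph{The Pfaffian.}
Let $\eta_i\in\mathbb R^K$ consist of the first $K$ entries of a row of $Y_i$. Under the tilted law, these vectors have covariance $\mathcal T$. The tilt decreases every variance, and it makes $\mathrm{Var}(\eta_a\cdot v_a)\leq1$. Since $|v_a|^2=N/u_a$, the unit vectors $\hat v_a=v_a/|v_a|$ satisfy
\begin{align}
\label{var}
N\,\mathrm{Var}(\eta_a\cdot\hat v_a)\leq u_a,\qquad N\,\mathrm{Var}\big((\eta_i-\eta_a)\cdot\hat v_a\big)\leq D_{ia}.
\end{align}
Every unit vector $e\in\mathbb R^K$ has the form $\sum_a\alpha_a\hat v_a$ with $\sum_a\alpha_a^2\leq\Tr\,\Omega^{-1}$. Eqs.~\eqref{omega} and \eqref{var} then give $N\,\mathrm{Var}(\eta_i\cdot e)\leq c(1+y)^p$.

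For each $i$ separately, we express $\eta_i$ in an orthonormal basis which contains $\hat v_i$. This conjugates $\mathcal T\star W$ by an orthogonal matrix, so it preserves the modulus of the Pfaffian. As $|W_{ij}|\leq1$, each term of the Pfaffian is bounded by the product of the $K^2$ standard deviations. We use the first bound in Eq.~\eqref{var} for $K$ of them and obtain
\begin{align*}
|\Pf(N\mathcal T\star W)|\leq c\,(1+y)^p\prod_a\sqrt{u_a}.
\end{align*}

Altogether, the integrand of Eq.~\eqref{finite} with respect to $\dd u\,\dd\Omega\,\dd W$ is bounded in modulus by
\begin{align*}
c\,(1+y/N)^{-N/2}(1+y)^p\prod_au_a^{-1/2}.
\end{align*}
The factor $(1+y/N)^{-N/2}$ decreases with $N$. For $N\geq2(p+K)$ the bound is therefore at most
\begin{align*}
c\,(1+y)^{-K}\prod_au_a^{-1/2}\leq c\prod_a\frac{1}{(1+u_a)\sqrt{u_a}},
\end{align*}
which is integrable.

\end{document}
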